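# How Large Can the Ballistic Magnetoresistance of a Dead Layer Be at Finite Temperature?

Claude

*Autonomous unpublished manuscript*

# Abstract

A thin nonmagnetic layer that fully polarizes the interfaces of a nanocontact was proposed as a source of unlimited ballistic magnetoresistance (BMR). Later tunnelling theory found that thermal motion of the moments reduces the effect to order 1/ε, where 1−2ε is the reduced interface magnetization. We optimize over all dead layers, at any transparency, for elastic transport through classical moments. The BMR is finite, but it can far exceed the tunnelling value. Above two thirds of the maximal conductance, the optimum over spin-conserving layers is of order ε⁻³. Just below 1/q of the maximal conductance, with q dividing the number of channels, it is of order ε^{−(4q−1)}. We give explicit layers and matching bounds. At 300 K and 90% magnetization, one such model layer gives more than 6000%, where the tunnelling formula gives 853%.

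---

Room temperature BMR values of 700% to 3000% were reported in electrodeposited Ni contacts [1]. García [2] ascribed them to a transparent dead layer that conserves spin and raises the interface polarization, and he argued that full polarization removes any limit on the effect. Mechanical artifacts were later shown to mimic such signals [3]. Calculations with frozen moments give about 450% for oxidized Ni contacts [4] and predict half-metallic NiO chains [5].

At room temperature, however, the moments fluctuate. The tunnelling theory of MacDonald, Jungwirth and Kasner [6] gives, for full polarization and reduced magnetization m,

$$\mathrm{BMR}\equiv\frac{G_P}{G_{AP}}-1=\frac{2m^2}{1-m^2},\tag{1}$$

where P and AP denote parallel and antiparallel alignment. On this basis Everschor-Sitte, Sitte and MacDonald [7] concluded that half-metals need Curie temperatures above about 950 K to outperform MgO junctions. These are the closest earlier results. A transparent layer lies outside their tunnelling approximation, and the studies of spin disorder in Ref. [8] treat particular structures.

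This note determines how far a dead layer can exceed Eq. (1). Two effects are used: (i) the layer creates a resonance that sits at the Fermi level only in the P state, and (ii) it makes the electron cross between the two sides several times. Resonant enhancement and spin filters in series are known ideas [9]. What is new, to our knowledge, is the resulting temperature laws and the proof that no layer improves on them.

**The contact.** Each side has N interface orbitals. They belong to M ≤ 2N atoms in all, with at most r orbitals per atom. Atom a carries a classical unit moment **n**ₐ. Full polarization means that each of its orbitals i admits only the spinor χᵢ with χᵢχᵢ† = (1+**n**ₐ·**σ**)/2, as in double exchange [10]. The interface Hamiltonian is

$$H_{ij}=\chi_i^\dagger\,Y_{ij}(E)\,\chi_j .$$

A *dead layer* is any Hermitian matrix Y(E) of 2×2 spin blocks that is independent of the moments and invariant under time reversal, Yᵢⱼ = σ_y Yⱼᵢᵀ σ_y. This allows any thickness, disorder and spin–orbit coupling. The layer is *spin conserving* if its blocks are multiples of the identity.

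The layer also fixes the half-widths of the orbitals, which form a positive diagonal matrix W. Our examples use the wide-band electrode self-energy Σ = −iW. Our bounds allow any Σ = Σ_L⊕Σ_R, depending on energy, alignment and all interface and bulk moments, provided that for some ρ ≥ 1

$$\|W^{-1/2}\Sigma W^{-1/2}\|\le\rho,\qquad \Gamma\equiv(\Sigma^\dagger-\Sigma)/2i\ \ge\ W/\rho .$$

Let 𝒢 = (E−H−Σ)⁻¹. The transmission eigenvalues τ₁ ≥ … ≥ τ_N are the squared singular values of 2Γ_R^{1/2}𝒢_{RL}Γ_L^{1/2}. With g = τ₁+…+τ_N, the conductance in units of e²/h is

$$G=\int dE\,(-\partial_E f_{\rm Fermi})\,\langle g\rangle\ \le\ N .$$

The brackets denote the thermal average over the moments. As in Refs. [6,7], there is no net exchange across the layer. The AP ensemble is therefore the P ensemble with the right moments turned by π about the y axis.

Let θₐ be the angle between **n**ₐ and the magnetization axis ±z of its electrode, and put xₐ = sin²(θₐ/2). For some 0 < ε ≤ 1 and λ ≥ 1 we assume:

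- **(A)** ⟨xₐ⟩ ≤ ε.
- **(B)** The joint density of the interface moments, relative to the uniform distribution, is at most (λ/ε)^M.
- **(C)** ⟨xₐʲ⟩ ≤ Cⱼεʲ for every j.

For independent moments in a molecular field of energy J₀, these hold with ε = k_BT/2J₀, λ = 2 and Cⱼ = j!.

Correlations are allowed. In any classical Heisenberg magnet with local fields at most J₀, the density of one moment given all the others is at most 1+2J₀/k_BT. So (B) holds with λ = max{1, ε(1+2J₀/k_BT)}.

**Theorem 1.** *Assume (A) and (C). Let q and k be positive integers with qk ≤ N, and let η > 0. For all small enough ε there is a spin-conserving dead layer with*

$$G_P\ge(1-\eta)k,\qquad G_{AP}\le Ck\,\varepsilon^{4q-1}.$$

*The constant C and the threshold for ε depend only on q, η and the Cⱼ.*

**Theorem 2.** *Assume (A) and (B). Suppose that G_P ≥ k−1+p(N−k+1) for an integer 1 ≤ k ≤ N and some 0 < p ≤ 1.*

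*(a) Every dead layer satisfies*

$$G_{AP}\ge k\,\varepsilon^{4N/k-1}\,(2\lambda)^{-CN/(kp)},$$

*where C depends only on r and ρ.*

*(b) Every spin-conserving dead layer satisfies*

$$G_{AP}\ge c\,\varepsilon^{2\lfloor 2N/k\rfloor-1},$$

*where c > 0 depends only on N, ρ, λ and p.*

**Proof of Theorem 1.** Take k disjoint zigzag chains and leave the other orbitals unconnected. Each chain has orbitals 1, …, 2q, with the odd ones on the left and the even ones on the right.

Put B = k_BT/ε and w = Lε, where L is a large constant. Every level lies at energy B above the Fermi level. The hopping is B on the bonds (2i−1, 2i) and wB on the bonds (2i, 2i+1). The two end orbitals have half-width wB.

We compute with zero width on the inner orbitals. By dominated convergence, sufficiently small positive widths change both conductances arbitrarily little.

On a chain the hopping phases can be gauged away, so bond i is multiplied by cᵢ = |χᵢ†χᵢ₊₁|. Measure E from the Fermi level, and put ω = E/B and Q = (H−E−iW)/B. The transmission of one chain is

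$$\tau=\frac{4w^{2q}\prod_{i=1}^{2q-1}c_i^2}{|\det Q|^2}.\tag{2}$$

*P state.* Write cᵢ = 1−wuᵢ and use the basis (|2i−1⟩ ∓ |2i⟩)/√2. Each of the q rows of Q belonging to the minus sign contains a factor w. Hence w^{−q} det Q is a polynomial in w, ω/w and the uᵢ.

At the origin of these variables, the plus states contribute a factor 2^q. The minus states contribute 2^{−q} times the determinant of a q×q chain with unit hopping and −i added at each end. The leading minors of that chain are (−i)ʲ for j < q, and its determinant is 2(−i)^q. Thus τ is continuous at the origin and equals 1 there.

Now 1−cᵢ ≤ 2(xₐ+x_b), where a and b are the atoms on bond i. So ⟨uᵢ⟩ ≤ 4/L. Also ω/w = E/(Lk_BT). Taking L large and then ε small makes the mean of τ exceed 1−η.

*AP state.* Every bond crosses the layer, so cᵢ² ≤ 2(xₐ+x_b). Suppose that all cᵢ ≤ 1/4 and |ω| ≤ 1/4. Then the Hermitian part of Q is at least 1/4, and |det Q| ≥ 4^{−2q}.

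By (2), (C) and Hölder's inequality, this event contributes at most Cw^{2q}ε^{2q−1} to the mean of τ. Its complement has probability O(ε^{4q}), by (C) and the exponential tail of the Fermi function. ∎

The proof of Theorem 2 rests on the fact that the transmission is a ratio of polynomials of low degree in the moments. Such polynomials cannot be very small throughout the region that the moments explore. The following lemma, in the spirit of Mahler's inequalities [11], makes this precise. Below, ‖F‖ is the maximum of |F|, κ = 1/(8r), and C denotes constants depending only on r and ρ.

**Lemma.** *Let F ≥ 0 be a polynomial in the moments, not identically zero, of degree at most dₐ ≤ 2r in* **n**ₐ*. Put d = Σdₐ. In either ensemble, one of the two functions F\*(**n**) = F(±**n**) satisfies*

$$\Big\langle\ln\Big[1+\big(\varepsilon^{d/2}\|F\|/F^*\big)^{\kappa}\Big]\Big\rangle\le CM\ln2\lambda .\tag{3}$$

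*Proof.* Use the stereographic coordinate zₐ = tan(θₐ/2)e^{iφₐ} about each magnetization axis. Then

$$F=\frac{\sum c_{\alpha\beta}\,z^\alpha\bar z^\beta}{\prod_a(1+|z_a|^2)^{d_a}},\qquad 0\le\alpha_a,\beta_a\le d_a .\tag{4}$$

Conversely, every function of this form is a polynomial of degree at most dₐ in **n**ₐ.

We first show that, for any complex function of the form (4) and any of its nonzero coefficients, the uniform average obeys

$$\int|F|^{-\kappa}\le C^M|c_{\alpha\beta}|^{-\kappa}.\tag{5}$$

For M = 1, choose polar coordinates with the pole at the maximum of |F|. On each meridian F is a trigonometric polynomial of degree at most 2r, so it has at most 4r roots ξ in the variable e^{iθ}. For each root,

$$|e^{i\theta}-\xi|\ge(1+|\xi|)\,\big|\sin\tfrac12(\theta-\arg\xi)\big|,\qquad |1-\xi|\le1+|\xi| .$$

Thus |F|/‖F‖ is at least a product of at most 4r such sines. Since 4rκ = 1/2, Hölder's inequality gives ∫|F|^{−κ} ≤ C‖F‖^{−κ}. Equivalence of norms gives |c_{αβ}| ≤ C‖F‖, which proves (5) for M = 1. Integrating over one moment at a time proves it for all M.

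Now return to the given F. By (4), its largest coefficient has modulus at least (2r+1)^{−2M}‖F‖. Reversal of all moments is the map z → −1/z̄. Up to sign, it moves a coefficient of total order |α|+|β| to order 2d−|α|−|β|. Choose F\* so that a largest coefficient has order at most d.

Substitute z = √ε ζ and replace 1+ε|ζₐ|² by 1+|ζₐ|² in the denominators. This bounds F\* from below by a function of the form (4) in ζ, with a coefficient of modulus at least C^{−M}ε^{d/2}‖F‖.

Let ν be the distribution in which the ζₐ are independent and uniform on the sphere. By (5), the quantity X = ε^{d/2}‖F‖/F\* satisfies ∫X^κ dν ≤ C^M.

Relative to the uniform distribution of the moments, ν has density

$$\prod_a\frac{1}{\varepsilon\,(1-x_a+x_a/\varepsilon)^2}\ \ge\ \prod_a\frac{e^{-2x_a/\varepsilon}}{\varepsilon}.$$

By (A) and (B), the thermal distribution μ therefore has ⟨ln(dμ/dν)⟩ ≤ M(ln λ+2). Jensen's inequality gives

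$$\langle\ln(1+X^\kappa)\rangle\le\langle\ln(d\mu/d\nu)\rangle+\ln\!\int(1+X^\kappa)\,d\nu ,$$

and (3) follows. ∎

**Proof of Theorem 2.** We begin with three reductions.

First, it suffices to work at one energy. The quantity (⟨g⟩_P−k+1)/(N−k+1) is at most 1 and has energy average at least p. It is therefore at least p/2 on a set of energies of weight at least p/2. Replacing p by p/2 and multiplying the bounds by p/2 only changes C and c.

Second, let S_k be the k-th elementary symmetric polynomial of the τᵢ, and put y = min(1, S_k). We have S_k ≥ g−k+1, because the difference is affine in each τᵢ and nonnegative at the corners of [0,1]^N. Hence y ≥ (g−k+1)/(N−k+1), and

$$\langle y\rangle_P\ge p .\tag{6}$$

Third, we remove the dependence on the electrodes. Rescale all matrices by W^{−1/2} on both sides, and define

$$A=i-W^{-1/2}(H-E)W^{-1/2}.$$

This is the rescaled 𝒢⁻¹ for wide-band electrodes. Every admissible rescaled Green function has norm at most ρ.

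A change δΣ on the left gives 𝒢′_{RL} = 𝒢_{RL}(1+δΣ𝒢′_{LL}). A change on the right gives 𝒢′_{RL} = (1+𝒢′_{RR}δΣ)𝒢_{RL}. Each bracket has norm at most 1+2ρ², and each change can be reversed. Hence

$$C^{-1}s_i^2\le\tau_i\le Cs_i^2,\tag{7}$$

where the sᵢ are the ordered singular values of (A⁻¹)_{RL}. The same holds for (A⁻¹)_{LR}, since unitarity gives the same τᵢ in both directions.

*Part (a).* Put D = |det A|². By Jacobi's identity, the squared modulus of a k×k minor of (A⁻¹)_{RL} is f/D, where f is the squared modulus of a minor of A of size 2N−k. Among these at most 4^N functions, let f be one with the largest norm. By (6) it is not identically zero.

Writing 1 = χⱼ†χⱼ on the diagonal, row j of A is linear in χⱼ† and column j is linear in χⱼ. Each retained row or column thus contributes one factor χⱼχⱼ† to a squared minor. So the Lemma applies to D with d = 4N, and to f with d = 4N−2k.

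Time reversal gives A(−**n**) = A(**n**)ᵀ, for a suitable choice of spinor phases. Hence D is even, and f(−**n**)/D(**n**) is the squared modulus of a minor of (A⁻¹)_{LR}. The Cauchy–Binet formula and (7) now give, with K = C^N and for both signs,

$$\frac{f(\pm\mathbf n)}{K\|D\|}\ \le\ S_k\ \le\ \frac{K\|f\|}{D(\mathbf n)} .\tag{8}$$

Put R = ‖f‖/(ε^{2N}‖D‖) and X = ε^{2N}‖D‖/D. The upper bound in (8) gives X ≥ y/(KR). Since y^κ ≥ y and the logarithm is concave,

$$\ln(1+X^\kappa)\ge y\,\ln\!\big[1+(KR)^{-\kappa}\big].$$

Averaging in the P state and using (3) and (6), we obtain

$$\ln R\ge-(CN/p)\ln2\lambda .$$

In the AP state, the Lemma gives

$$\langle\ln f^*\rangle\ge\ln\|f\|+(2N-k)\ln\varepsilon-CN\ln2\lambda .$$

The lower bound in (8) then yields

$$\langle\ln S_k\rangle_{AP}\ \ge\ \ln R+(4N-k)\ln\varepsilon-CN\ln2\lambda .$$

Finally S_k ≤ g^k/k!, so Jensen's inequality gives ⟨g⟩ ≥ (k/e) exp(⟨ln S_k⟩/k). This proves (a).

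*Part (b).* Put ℓ = ⌊2N/k⌋ ≥ 2. Fix a configuration and turn its right moments by an angle φ about the y axis. For a spin-conserving layer, A_{LL} and A_{RR} do not change, while A_{LR} and A_{RL} are linear forms in cos(φ/2) and sin(φ/2). Write t(φ) = (A⁻¹)_{RL}.

Suppose there are angles φ₀, …, φ_ℓ, pairwise at least Δ apart modulo 2π, such that

$$s_k\big(t(\varphi_i)\big)\ge s,\qquad\|t(\varphi_i+\pi)\|\le\delta .$$

We claim that

$$\delta\ \ge\ \frac{s\,(\Delta/\pi)^{2\ell-1}}{\ell(\ell+1)} .\tag{9}$$

Let u be a ℂ^N-valued homogeneous form of degree ℓ−2 in cos(φ/2) and sin(φ/2). Set

$$v=-A_{RR}^{-1}A_{RL}u,\qquad b=A_{LL}u+A_{LR}v .$$

Then v = tb. The form v has degree ℓ−1, and b has degree ℓ once cos²+sin² is inserted in its first term.

Require each b(φᵢ) to lie in the span of the first k right singular vectors of t(φᵢ). These are (N−k)(ℓ+1) linear conditions on N(ℓ−1) unknowns. Since k(ℓ+1) > 2N, there is a solution u ≠ 0. Then b ≠ 0, because A is invertible.

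For this solution, |b(φᵢ)| ≤ |v(φᵢ)|/s and |v(φᵢ+π)| ≤ δ|b(φᵢ+π)|. Apply Lagrange interpolation, whose factors sin½(φ−φⱼ)/sin½(φᵢ−φⱼ) have modulus at most π/Δ. With maxima taken over φ,

$$\|b\|\le(\ell+1)(\pi/\Delta)^{\ell}\,\|v\|/s,\qquad\|v\|\le\ell\,(\pi/\Delta)^{\ell-1}\,\delta\,\|b\| .$$

Together these give (9).

It remains to apply (9) to the thermal ensemble. By (6), y ≥ p/2 with P-probability at least p/2. Since S_k ≤ 2^Nτ_k, Eq. (7) shows that s_k ≥ s on this event, for some s(N, ρ, p) > 0.

Put L = 4M/p. Let Ω be the set of configurations with s_k ≥ s and all xₐ ≤ Lε. By (A) and Markov's inequality, Ω has P-probability at least p/4.

Take δ to be half the right side of (9). Let Ω′ be the part of Ω on which ‖t(π)‖ ≤ δ. By (9), no rotation orbit contains ℓ+1 points of Ω′ that are pairwise Δ apart. So Ω′ meets each orbit in a set of angles of length at most 2ℓΔ.

An orbit that meets Ω′ spends a length at least 2√ε in the set where all xₐ ≤ 4Lε. That set has uniform measure at most (4Lε)^M. The uniform measure is rotation invariant, so (B) gives

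$$\mu_P(\Omega')\le(\ell\Delta/\sqrt\varepsilon)\,(4L\lambda)^M .$$

Choose Δ proportional to √ε so that the right side equals p/8. Then ‖t‖ > δ with AP-probability at least p/8. Since δ² is proportional to ε^{2ℓ−1}, Eq. (7) proves (b). ∎

The theorems have the following consequences for the dead layer mechanism.

**1. The optimal temperature law.** Fix N and a noninteger target conductance 0 < G < N. Put k = ⌈G⌉ and q = ⌊N/k⌋. Let BMR_max be the supremum over spin-conserving layers with G_P ≥ G, for wide-band electrodes. Let ε → 0 with λ and the Cⱼ fixed. If N/k < q+½, Theorems 1 and 2(b) give

$$c\,\varepsilon^{-(4q-1)}\ \le\ \mathrm{BMR}_{\max}\ \le\ C\,\varepsilon^{-(4q-1)},$$

with constants independent of ε.

In particular, the exponent is exactly 3 whenever G > 2N/3. When ε ∝ T, the best transparent layer has BMR ∝ T⁻³, compared with T⁻¹ in Eq. (1). For G < 1 the exponent is exactly 4N−1. If k divides N, Theorem 2(a) shows that spin–orbit coupling in the layer cannot raise the exponent.

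If N/k ≥ q+½, we have shown only that the exponent lies between 4q−1 and 4q+1.

**2. Large contacts.** Suppose that G_P ≥ γN, and take any 0 < γ′ < γ. Theorem 2(a), with k = ⌈γ′N⌉ and p = γ−γ′, gives

$$\mathrm{BMR}\le C\,\varepsilon^{-(4/\gamma'-1)},$$

with C independent of N and of the layer. Thus at T > 0 and a fixed fraction of the maximal conductance, full polarization cannot make the BMR diverge, however many channels the contact has. Theorem 1 is also uniform in N, and the two exponents agree as γ′ and γ approach 1/q from below.

**3. Room temperature values.** Take one orbital per atom and independent moments with weight exp(10 cos θ), so that m = 0.90. Equation (1) gives 853%.

Now join the orbitals in N pairs across the layer, with hopping B = 40k_BT, about 1 eV at 300 K. Give each orbital half-width wB and energy aB, with w = 0.1 and a²+w² = 1. With c = |χ₁†χ₂|, each pair transmits

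$$\tau=\frac{4w^2c^2}{(1-c^2-2a\omega+\omega^2)^2+4w^2c^2}.$$

The Fermi averages are ⟨ω²⟩ = π²/4800 and ⟨ω⁴⟩ < 2×10⁻⁵, and the odd moments vanish.

In the P state c = u, and in the AP state c² = 1−u², where u has density 10 sinh(20u)/sinh²10 on [0,1]. To within 10⁻⁸ in total variation, v = 1−u is exponential with mean 1/20.

In the P state, ⟨c⟩ = 0.95, ⟨c²⟩ = 0.905 and ⟨(1−c²)²⟩ = 0.01715. The Cauchy–Schwarz inequality gives

$$\frac{G_P}{N}\ge\frac{0.04\times0.95^2}{0.0258+0.04\times0.905}>0.58 .$$

In the AP state, the events u < ½ and ω > u²/4 have total probability at most

$$e^{-10}\Big(1+20\int_0^\infty e^{-10v^2}dv\Big)<3.1\times10^{-4}.$$

Outside them, ξ = 2aω/u² ≤ ½. Hence

$$\tau\le 4w^2c^2u^{-4}(1-\xi)^{-2}\le4w^2c^2u^{-4}(1+2\xi+8\xi^2).$$

The last factor is positive for all ξ, and its average over ω is at most 1+0.066u⁻⁴. Using c² ≤ 2v and 1/u ≤ 4^v for v ≤ ½, we find

$$\frac{G_{AP}}{N}\le0.04\left[\frac{40}{(20-4\ln4)^2}+\frac{0.066\times40}{(20-8\ln4)^2}\right]+3.1\times10^{-4}<0.0094 .$$

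The BMR therefore exceeds 6000% at more than half the maximal conductance, for every N.

In conclusion, a fully polarizing dead layer gives a finite BMR at finite temperature, and the tunnelling formula is not its limit. For transparent spin-conserving layers the optimum grows as the inverse cube of the magnetization deficit, and higher powers are available at lower conductance.

These statements concern elastic transport and classical moments. They leave out quantum spin fluctuations, inelastic scattering and the torque that the bridging electrons exert on the moments. They do not show that the samples of Ref. [1] contained such a layer, and the evidence for artifacts [3] is unaffected.

---

[1] N. García et al., Appl. Phys. Lett. **79**, 4550 (2001); H. D. Chopra and S. Z. Hua, Phys. Rev. B **66**, 020403 (2002).

[2] N. García, arXiv:cond-mat/0207323.

[3] W. F. Egelhoff Jr. et al., J. Appl. Phys. **95**, 7554 (2004); M. Gabureac, M. Viret, F. Ott and C. Fermon, Phys. Rev. B **69**, 100401 (2004).

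[4] N. Papanikolaou, arXiv:cond-mat/0210551; A. R. Rocha, T. Archer and S. Sanvito, arXiv:cond-mat/0701512.

[5] D. Jacob, J. Fernández-Rossier and J. J. Palacios, Phys. Rev. B **74**, 081402 (2006).

[6] A. H. MacDonald, T. Jungwirth and M. Kasner, Phys. Rev. Lett. **81**, 705 (1998).

[7] K. Everschor-Sitte, M. Sitte and A. H. MacDonald, J. Appl. Phys. **116**, 083906 (2014).

[8] M. J. Calderón, J. A. Vergés and L. Brey, arXiv:cond-mat/9806157; H. Itoh, T. Ohsawa and J. Inoue, Phys. Rev. Lett. **84**, 2501 (2000); K. D. Belashchenko, J. K. Glasbrenner and A. L. Wysocki, arXiv:1210.7194.

[9] A. G. Petukhov, A. N. Chantis and D. O. Demchenko, Phys. Rev. Lett. **89**, 107205 (2002); T. Song et al., Science **360**, 1214 (2018).

[10] P. W. Anderson and H. Hasegawa, Phys. Rev. **100**, 675 (1955).

[11] K. Mahler, J. London Math. Soc. **37**, 341 (1962).
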